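\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Stochastic flows with Sobolev drifts: a short proof]
{A Short Construction of Quasi Invariant Stochastic Flows with Sobolev Drifts on Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
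We give an elementary proof of Zhang's theorem that a Stratonovich equation on a compact
Riemannian manifold, with $C^2$ noise fields and a bounded $W^{1,p}$ drift ($p>1$) of bounded
divergence, generates a unique almost everywhere invertible, quasi-invariant stochastic flow.
The only Sobolev estimate used is the $L^1$ bound for translations. No maximal function,
commutator estimate or analysis of the Riemannian distance is needed.
The same proof covers $p=1$ and unbounded drifts.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Stratonovich equation
\begin{equation}\label{SDE}
\dif x_t=X_0(x_t)\,\dif t+X_k(x_t)\circ\dif W^k_t,\qquad x_0=x,
\end{equation}
on a compact connected Riemannian manifold $M$ without boundary. Here $X_0,\dots,X_m$ are
vector fields, $W$ is the coordinate Brownian motion on the $m$-dimensional Wiener space
$(\Omega,\cF,P)$, and $(\cF_t)$ is its augmented filtration. A repeated index $k$ is summed from
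$1$ to $m$.

For ordinary differential equations in Euclidean space, DiPerna and Lions \cite{DL} showed that
a Sobolev field with bounded divergence has a unique almost everywhere flow. Crippa and De Lellis
\cite{CD} found a proof at the level of trajectories, based on a logarithmic functional and the
Hardy--Littlewood maximal function. Zhang carried their method over to stochastic equations,
first in $\mR^d$ \cite{Z1} and then on $M$ \cite{Z2}. The proof in \cite{Z2} measures the gap
between two solutions by the Riemannian distance. It therefore needs first and second order
estimates for that distance, obtained through parallel transport, as well as maximal inequalities
on $M$. The latter require $p>1$.

Several related approaches are known. Fang, Li and Luo \cite{FLL} develop the DiPerna--Lions
theory on manifolds by means of heat semigroups. Li and Luo \cite{LL} treat $BV$ drifts in
$\mR^d$ by reduction to Ambrosio's theorem for ordinary equations, but their noise fields are of
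class $C^{3+\delta}$. The trajectory method reaches $W^{1,1}$ in the work of Jabin \cite{J} and of
Bouchut and Crippa \cite{BC}. Closest to our argument is the paper of Champagnat and Jabin
\cite{CJ} on stochastic equations in $\mR^d$, where $W^{1,1}$ drifts are controlled by a modified
maximal operator.

We reprove the main theorem of \cite{Z2} with two simplifications. First, we embed $M$ in
$\mR^N$ and use the Euclidean difference of two solutions. The rough equation is never extended
off $M$, so it does not matter that $M$ is a null set in $\mR^N$. All the geometry is then
contained in the maps $x\mapsto\pi(x+z)$, where $\pi$ is a retraction onto $M$. They play the
role of translations.

Second, we compare two solutions at one scale at a time. To move apart they must cross every
shell $r/2<|z|<r$ with $r$ small. Write the drift as a smooth field plus a remainder that is small in
$W^{1,1}$. By the triangle inequality and the translation estimate, the remainder contributes
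little to the probability of a crossing, uniformly in $r$. The smooth part and the noise
contribute at most a multiple of the expected time spent in the shell. This time is small for
some $r$, because dyadic shells are disjoint. This one estimate gives existence, uniqueness and
the inverse flow.

Most of the devices have precedents. The outer scheme (smooth the equation, prove a Cauchy
property, invert by time reversal) is that of \cite{Z1,Z2}. Test functions that vary only on a
shell, and the use of many such shells, come from the uniqueness proof in \cite{CJ}. A splitting
into a bounded and an $L^1$-small gradient is used in \cite{J,BC,CJ}. Averaging over an
intermediate point, as in Lemma \ref{Two}, is familiar from the proof of Morrey's inequality, and
Lemma \ref{Mol} is a form of de Rham's regularization \cite{dR}. Our contribution is to combine
them so that maximal functions and intrinsic estimates are no longer needed. Besides It\^o
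calculus and basic differential topology, we quote only the classical theory of flows with
$C^\infty$ coefficients (Proposition \ref{Smooth}), on which \cite{Z2} also relies.

Section 2 states the theorem. Section 3 contains three short lemmas and the facts about smooth
flows. Section 4 proves the stability estimate and then the theorem.

\section{Main Result}

Let $\nu$ be the Riemannian measure, and write $\nu\circ\mathcal T$ for its image under a map
$\mathcal T$. The divergence is defined by $\int Xf\,\dif\nu=-\int f\Div X\,\dif\nu$ for
$f\in C^\infty(M)$. The space $\mH^p_1(TM)$ is the completion of the smooth vector fields for the
norm $\|X\|_p+\|\nabla X\|_p$. The following notion is that of \cite[Definition 2.1]{Z2}.

\begin{definition}\label{Def}
A measurable map $(t,\omega,x)\mapsto x_t(\omega,x)$ from $\mR_+\times\Omega\times M$ to $M$ is a
\textbf{$\nu$-almost everywhere stochastic flow} of \eqref{SDE} if it has properties
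\textbf{(A)} and \textbf{(B)} below. It is \textbf{invertible} if it also has property \textbf{(C)}.
\begin{enumerate}
\item[\textbf{(A)}] For $\nu$-a.e.\ $x$, the process $x_t(x)$ is continuous and adapted, and for all
$f\in C^\infty(M)$ and $t\ge0$,
$$
f(x_t(x))=f(x)+\int_0^tX_0f(x_s(x))\,\dif s+\int_0^tX_kf(x_s(x))\circ\dif W^k_s .
$$
\item[\textbf{(B)}] For each $t$, almost surely $\nu\circ x_t(\omega,\cdot)\ll\nu$. For each $T>0$ there is
$K_T<\infty$ such that, for all measurable $f\ge0$,
\begin{equation}\label{Den}
\sup_{t\le T}\mE\int_Mf(x_t(x))\,\nu(\dif x)\le K_T\int_Mf\,\dif\nu .
\end{equation}
\item[\textbf{(C)}] For each $t$, almost surely $x_t(\omega,\cdot)$ has a measurable inverse, and
$\nu\circ x_t^{-1}(\omega,\cdot)=\rho_t(\omega,\cdot)\,\nu$ with
\begin{equation}\label{Rho}
\rho_t(x)=\exp\Big\{\int_0^t\Div X_0(x_s(x))\,\dif s+\int_0^t\Div X_k(x_s(x))\circ\dif W^k_s\Big\}.
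\end{equation}
\end{enumerate}
\end{definition}

As in \cite{Z2}, inverses are understood up to $\nu$-null sets, and two flows are identified if
they are indistinguishable for $\nu$-a.e.\ starting point. Stratonovich integrals along a solution
obey the usual rule
\begin{equation}\label{Conv}
\int_0^th(x_s)\circ\dif W^k_s=\int_0^th(x_s)\,\dif W^k_s+\frac12\int_0^tX_kh(x_s)\,\dif s,
\end{equation}
which also gives their meaning when $h$ is only $C^1$, as in \eqref{Rho}.

\begin{theorem}\label{Main}
Let $X_0\in\mH^1_1(TM)$ with $\Div X_0\in L^\infty(M)$, and let $X_1,\dots,X_m$ be of class $C^2$.
Then \eqref{SDE} has exactly one $\nu$-almost everywhere stochastic flow, and this flow is invertible.
\end{theorem}

\begin{remark}\rm
Theorem 2.5 of \cite{Z2} assumes in addition that $X_0\in\mH^p_1(TM)\cap L^\infty(TM)$ for some
$p>1$. Since $\nu$ is finite, it is a special case of Theorem \ref{Main}.
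\end{remark}

\section{Preliminaries}

\subsection{Translations on $M$}

Rescale the metric so that $\nu(M)=1$, and fix a smooth embedding $M\subset\mR^N$. From now on
$|\cdot|$ is the Euclidean norm, $B_r(x)$ is a ball in $\mR^N$, $B_r=B_r(0)$, and vector fields are
viewed as $\mR^N$-valued functions. Let $W^{1,1}$ be the completion of $C^\infty(M;\mR^N)$ for the norm
$\|u\|_{1,1}=\|u\|_1+\|\dif u\|_1$. It contains all $C^1$ functions. It also contains $\mH^1_1(TM)$,
since the ordinary and covariant derivatives of a field $X$ differ by $O(|X|)$.

Let $\pi$ be the smooth retraction of a tubular neighbourhood onto $M$. Composing with $\pi$ and
cutting off extends any $C^j$ function on $M$ to a compactly supported $C^j$ function on $\mR^N$.
In particular, $C^1$ functions on $M$ are Lipschitz for the distance $|x-y|$. Put
$$
\tau_z(x):=\pi(x+z),\qquad x\in M .
$$
As $z\to0$, $\tau_z$ tends to the identity in $C^1$. So there is $r_0\in(0,1)$ such that, for
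$|z|\le2r_0$, the map $\tau_z$ is a diffeomorphism of $M$ whose Jacobian $J_z$ with respect to $\nu$
lies in $[\frac12,2]$. In particular $\nu\circ\tau_z\le2\nu$. For smooth $u$ we have
$|u\circ\tau_z-u|\le C|z|\int_0^1|\dif u|\circ\tau_{sz}\,\dif s$, and therefore
\begin{equation}\label{Tr}
\|u\circ\tau_z-u\|_1\le C|z|\,\|u\|_{1,1},\qquad |z|\le 2r_0 .
\end{equation}

\subsection{Two lemmas on random points}

Call an $M$-valued random variable \emph{$K$-diffuse} if its law is at most $K\nu$. In this
subsection $\bE$ is the expectation on an arbitrary probability space.

\begin{lemma}\label{Comp}
Let $\xi_n$ be $K$-diffuse and $\xi_n\to\xi$ in probability. Then $\xi$ is $K$-diffuse, and
$\bE|f_n(\xi_n)-f(\xi)|\to0$ whenever $f_n\to f$ in $L^1(\nu)$.
\end{lemma}

\begin{proof}
For continuous $g\ge0$ the bound $\bE g(\xi_n)\le K\|g\|_1$ passes to the limit, so $\xi$ is
$K$-diffuse. For any continuous $g$,
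$$
\bE|f_n(\xi_n)-f(\xi)|\le K\|f_n-g\|_1+\bE|g(\xi_n)-g(\xi)|+K\|g-f\|_1 .
$$
Let $n\to\infty$, and then let $g\to f$ in $L^1$.
\end{proof}

\begin{lemma}\label{Two}
Let $\xi,\xi'$ be $K$-diffuse, $u\in W^{1,1}$ and $0<r\le r_0$. Then
$$
\bE\big[\,|u(\xi)-u(\xi')|\,1_{\{|\xi-\xi'|<r\}}\big]\le CKr\,\|u\|_{1,1},
$$
where $C$ depends only on $M$ and its embedding.
\end{lemma}

\begin{proof}
Both sides are continuous in $u\in W^{1,1}$, so we may take $u$ smooth. Set
$$
G(x):=\frac1{|B_r|}\int_{B_{2r}(x)}|u(\pi w)-u(x)|\,\dif w
=\frac1{|B_r|}\int_{B_{2r}}|u(\tau_zx)-u(x)|\,\dif z .
$$
By \eqref{Tr}, $\|G\|_1\le Cr\|u\|_{1,1}$. If $x,y\in M$ and $|x-y|<r$, then $B_r(x)\subset B_{2r}(y)$.
Averaging
$$
|u(x)-u(y)|\le|u(x)-u(\pi w)|+|u(\pi w)-u(y)|
$$
over $w\in B_r(x)$ gives $|u(x)-u(y)|\le G(x)+G(y)$. So the expectation is at most $2K\|G\|_1$.
\end{proof}

\subsection{Smoothing the drift}

\begin{lemma}\label{Mol}
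Let $X$ be an integrable vector field with $\Div X\in L^\infty$. There are smooth vector fields
$X^n$ such that $X^n\to X$ and $\Div X^n\to\Div X$ in $L^1$, and $\|\Div X^n\|_\infty\le2\|\Div X\|_\infty$.
\end{lemma}

\begin{proof}
For $|z|<r_0$ define the vector field
$$
X^z(x):=J_z(x)\,(\dif\tau_z(x))^{-1}X(\tau_zx).
$$
It has the form $A(x,z)X(\tau_zx)$, where $A$ is a smooth $N\times N$ matrix function and $A(x,0)$
is the identity on $T_xM$. For smooth $f$, two changes of variables give
$$
\int X^z(f\circ\tau_z)\,\dif\nu=\int Xf\,\dif\nu=-\int (f\circ\tau_z)\,J_z\,(\Div X)\circ\tau_z\,\dif\nu .
$$
Hence $\Div X^z=J_z\,(\Div X)\circ\tau_z$, which is bounded by $2\|\Div X\|_\infty$. Lemma \ref{Comp},
applied to the $2$-diffuse points $\tau_z$ on $(M,\nu)$, shows that $X^z\to X$ and
$\Div X^z\to\Div X$ in $L^1$ as $z\to0$. Take smooth probability densities $\zeta_n$ compactly
supported in $B_{r_0/n}$ and put
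$$
X^n(x):=\int\zeta_n(z)X^z(x)\,\dif z=\int\zeta_n(w-x)A(x,w-x)X(\pi w)\,\dif w .
$$
The first expression gives the limits and the bound. The second shows that $X^n$ is smooth:
$X\circ\pi$ is locally integrable because $\pi$ is a submersion.
\end{proof}

\subsection{Flows of smooth vector fields}

For $t\ge0$ let $R_t:\Omega\to\Omega$ be the time reversal given by
$(R_t\omega)(s)=\omega(t)-\omega(t-s)$ for $s\le t$ and $(R_t\omega)(s)=\omega(s)$ for $s\ge t$.
It preserves $P$. We write $\Jac$ for the Jacobian with respect to $\nu$. The next statement is
classical; see \cite[Chapter V, \S2]{IW} and \cite[Chapter 4, in particular Lemma 4.3.1 and \S\S4.8--4.9]{K}.

\begin{proposition}\label{Smooth}
Suppose that $X_0,\dots,X_m$ are $C^\infty$. The solutions of \eqref{SDE} have a version $x_t(x)$
which is almost surely continuous in $(t,x)$ and a diffeomorphism of $M$ for every $t$. Let
$\check x_t$ be the corresponding flow for the fields $-X_0,\dots,-X_m$. Then:
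\begin{enumerate}[\rm(i)]
\item for each $t$ and $x$, almost surely $\Jac x_t(x)=\rho_t(x)$, with $\rho_t$ given by \eqref{Rho};
\item for each $t$, almost surely $x_t^{-1}(\omega,\cdot)=\check x_t(R_t\omega,\cdot)$.
\end{enumerate}
\end{proposition}

We need two consequences. Put
$$
\Lambda:=\|\Div X_0\|_\infty+\sum_{k=1}^m\big(\|X_k\Div X_k\|_\infty+\|\Div X_k\|_\infty^2\big).
$$
By \eqref{Conv}, $\rho_t(x)^2$ is at most $e^{2\Lambda t}$ times the stochastic exponential of
$2\int_0^t\Div X_k(x_s(x))\,\dif W^k_s$. Hence
\begin{equation}\label{L2}
\mE\,\rho_t(x)^2\le e^{2\Lambda t}.
\end{equation}
The same bound holds for $\Jac\check x_t(x)$, as $\Lambda$ does not see the signs of the fields.
By (ii) and a change of variables, for $f\ge0$,
\begin{equation}\label{Dif}
\mE\int_Mf(x_t(x))\,\nu(\dif x)=\int_Mf(x)\,\mE[\Jac\check x_t(x)]\,\nu(\dif x)\le e^{\Lambda t}\int_Mf\,\dif\nu .
\end{equation}

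\section{Proof of Main Result}

Let $\bP=P\times\nu$, with expectation $\bE$. We regard the starting point as an initial random
variable on $\Omega\times M$. Stochastic integrals are taken on this product space; for $\nu$-a.e.\ $x$
they agree with the integrals taken on $\Omega$. Condition \eqref{Den} says that $x_t$ is
$K_T$-diffuse for $t\le T$. By It\^o's formula and \eqref{Conv}, the identities in \textbf{(A)} are
equivalent to the single equation in $\mR^N$
\begin{equation}\label{Ito}
x_t=x+\int_0^tb(x_s)\,\dif s+\int_0^tX_k(x_s)\,\dif W^k_s,\qquad b:=X_0+\tfrac12\,\dif X_k(X_k).
\end{equation}
Here $\dif X_k(X_k)$ is the derivative of the $\mR^N$-valued function $X_k$ along the field $X_k$.
It is of class $C^1$, so $b\in W^{1,1}$ under the hypotheses of Theorem \ref{Main}.

\begin{lemma}\label{Stab}
Let $X_0\in\mH^1_1(TM)$ and let $X_1,\dots,X_m$ be $C^2$. Let $X^n_0\to X_0$ in $L^1$ and
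$X^n_k\to X_k$ in $C^2$ for $k\ge1$. Suppose that $x^n_t$ satisfies {\bf(A)} for the fields
$X^n_0,\dots,X^n_m$, and satisfies \eqref{Den} with $K_T$ independent of $n$. Then for all $T,\eta>0$,
$$
p_{n,l}:=\bP\Big(\sup_{t\le T}|x^n_t-x^l_t|\ge\eta\Big)\longrightarrow0\qquad\text{as }n,l\to\infty .
$$
\end{lemma}

\begin{proof}
We may assume $\eta\le r_0$. Let $b^n$ be the It\^o drift of $x^n_t$, as in \eqref{Ito}. Then
$$
\delta_n:=\|b^n-b\|_1+\sum_k\|X^n_k-X_k\|_\infty^2\longrightarrow0 .
$$
Given $\eps>0$, write $b=v+u$, where $v$ is smooth, with Lipschitz constant $L$, and
$\|u\|_{1,1}\le\eps$. The constants $C$ below do not depend on $\eps$, $L$, $r$, $n$ or $l$.

Fix a smooth $\theta:\mR^N\to[0,1]$ with $\theta(z)=0$ for $|z|\le\frac12$ and $\theta(z)=1$ for $|z|\ge1$.
For $0<r\le\eta$, the first two derivatives of $\theta(\cdot/r)$ are bounded by $C/r$ and $C/r^2$,
and they vanish outside the shell $S_r:=\{r/2<|z|<r\}$. Let
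$$
Z_t:=x^n_t-x^l_t,\qquad \sigma:=T\wedge\inf\{t:|Z_t|\ge\eta\}.
$$
Then $Z_0=0$ and $p_{n,l}\le\bE\,\theta(Z_\sigma/r)$. In It\^o's formula for $\theta(Z_t/r)$ the
stochastic integral has a bounded integrand, so it has mean zero at time $\sigma$. Thus
$$
p_{n,l}\le C\int_0^T\bE\Big[1_{S_r}(Z_s)\Big(\frac{|b^n(x^n_s)-b^l(x^l_s)|}{r}
+\sum_k\frac{|X^n_k(x^n_s)-X^l_k(x^l_s)|^2}{r^2}\Big)\Big]\dif s .
$$
By \eqref{Den}, we can replace $b^n,b^l$ by $b$ and $X^n_k,X^l_k$ by $X_k$, at the price of a larger $C$
and an error $Cr^{-2}(\delta_n+\delta_l)$. The Lipschitz functions $v$ and $X_k$ then contribute at
most $C(1+L)\bP(Z_s\in S_r)$ to the expectation. By Lemma \ref{Two}, $u$ contributes at most $C\eps$.
Hence
\begin{equation}\label{Key}
p_{n,l}\le C(1+L)\int_0^T\bP(Z_s\in S_r)\,\dif s+C\eps+Cr^{-2}(\delta_n+\delta_l).
\end{equation}
Average \eqref{Key} over the $q$ values $r=2^{-j}\eta$, $0\le j<q$. These shells are disjoint, so
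$$
p_{n,l}\le\frac{C(1+L)T}{q}+C\eps+C4^q\eta^{-2}(\delta_n+\delta_l).
$$
Let $n,l\to\infty$, then $q\to\infty$, and finally $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
\emph{Uniqueness.} Given two flows of \eqref{SDE}, apply Lemma \ref{Stab} to the sequence that
alternates between them.

\smallskip
\emph{Existence.} Take $X^n_0$ from Lemma \ref{Mol}, and take smooth fields $X^n_k\to X_k$ in $C^2$ for
$k\ge1$. Let $x^n_t$, $\check x^n_t$ and $\rho^n_t$ be given by Proposition \ref{Smooth} for these fields.
Their constants $\Lambda$ are bounded in $n$. By \eqref{Dif}, Lemma \ref{Stab} applies to $(x^n_t)$,
and also to $(\check x^n_t)$ with the limit fields $-X_0,\dots,-X_m$. So along a subsequence,
$\bP$-almost surely,
$$
x^n_t\to x_t\quad\text{and}\quad\check x^n_t\to\check x_t\qquad\text{locally uniformly in }t .
$$
On the exceptional set put $x_t=\check x_t=x$. The limits are $M$-valued and jointly measurable, and
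they are continuous and adapted for $\nu$-a.e.\ $x$. By Lemma \ref{Comp}, $x_t$ satisfies \eqref{Den}.

Suppose that $f_n\to f$ in $L^1(\nu)$ and that $h_n\to h$ in $C(M)$. Lemma \ref{Comp}, It\^o's isometry
and bounded convergence in $s$ give, in $L^1(\bP)$,
\begin{equation}\label{Lim}
\int_0^tf_n(x^n_s)\,\dif s\to\int_0^tf(x_s)\,\dif s,\qquad
\int_0^th_n(x^n_s)\,\dif W^k_s\to\int_0^th(x_s)\,\dif W^k_s .
\end{equation}
With $f_n=b^n$ and $h_n=X^n_k$, this proves \eqref{Ito} for each $t$, hence for all $t$ by continuity.
So \textbf{(A)} holds.

\smallskip
\emph{Invertibility and quasi-invariance.} Fix $t$. Apply \eqref{Lim} with
$f_n=\Div X^n_0+\frac12X^n_k\Div X^n_k$ and $h_n=\Div X^n_k$. This gives $\log\rho^n_t\to\log\rho_t$
in $L^1(\bP)$, where $\rho_t>0$ is defined by \eqref{Rho}. By \eqref{L2} the $\rho^n_t$ are uniformly
integrable, so $\rho^n_t\to\rho_t$ in $L^1(\bP)$. By Proposition \ref{Smooth}(ii), $(x^n_t)^{-1}$
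converges $\bP$-almost surely to
$$
y(\omega,x):=\check x_t(R_t\omega,x).
$$
Pass to a further subsequence. For $P$-a.e.\ $\omega$ we then have $x^n_t\to x_t$ and
$(x^n_t)^{-1}\to y$ $\nu$-a.e., and $\Jac x^n_t=\rho^n_t\to\rho_t$ in $L^1(\nu)$. Fix such an $\omega$.
For $F\in C(M\times M)$, the change of variables formula for $x^n_t$ passes to the limit and gives
\begin{equation}\label{Graph}
\int_MF(x,x_t(x))\,\rho_t(x)\,\nu(\dif x)=\int_MF(y(x),x)\,\nu(\dif x).
\end{equation}
This is an equality of two finite measures on $M\times M$, so it holds for all bounded Borel
functions $F(a,a')$. We use four of them.
\begin{itemize}
\item $F=1_{\{a\ne y(a')\}}$ gives $y\circ x_t=\mathrm{id}$ $\nu$-a.e., since $\rho_t>0$.
\item $F=1_{\{x_t(a)\ne a'\}}$ gives $x_t\circ y=\mathrm{id}$ $\nu$-a.e. Thus $y=x_t^{-1}$.
\item $F=1_E(a)$, for a Borel set $E$, gives $\nu\circ x_t^{-1}=\rho_t\nu$.
\item $F=1_E(a')$, with $\nu(E)=0$, gives $\nu\circ x_t\ll\nu$.
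\end{itemize}
This proves \textbf{(C)} and the remaining part of \textbf{(B)}.
\end{proof}

\end{document}
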